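# Rigidification of Group Laws on Loop Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A double loop space is commutative up to homotopy, but it is rarely weakly equivalent to a topological abelian group. This is the standard example of a homotopy algebra over a finite product sketch that cannot be rigidified. We show that the obstruction disappears when the law may be weakened. For every nontrivial group law $v$ there is a nontrivial law $w$ such that every loop space satisfying $v$ up to fibrewise homotopy is weakly equivalent to a topological group satisfying $w$ identically. This characterizes the loop spaces that have a model in a proper variety of groups. They include all double loop spaces and all compact Lie groups. The proof rests on a coherence theorem for a class of laws, which we construct by iterated small cancellation.

## 1. Introduction

Let $(\Delta^{op},\kappa^2)$ be the finite product sketch of Bousfield [5], described in [7, Example 1.6]. Its homotopy algebras are double loop spaces and its strict algebras are simplicial abelian groups. By a theorem of Moore the latter are products of Eilenberg–Mac Lane spaces. So the rigidification theorem of Badzioch [2] and Bergner [3] for algebraic theories does not extend to this sketch.

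Corrigan-Salter [7] gets around such failures by passing to a simplicial theory. Biedermann and Dwyer [4] treat nilpotence of loop spaces in the same spirit. In both cases equations are replaced by spaces of operations. We ask when an actual equation can be kept, and we answer this question for loop spaces.

**Definition 1.1.** A *law* is a nontrivial element $w$ of a free group. A group *satisfies* $w$ if all values of $w$ in it are trivial. A *model* of the loop space of a connected space $X$ is a simplicial group $G$ with $BG\simeq X$.

Geometric realization turns a model into a compactly generated topological group with the same laws.

**Definition 1.2.** The loop space of $X$ *satisfies $v$ up to homotopy* if the group $\pi_1(\mathrm{Map}(Y,X),f)$ satisfies $v$ for every space $Y$ and every map $f\colon Y\to X$.

If $f\colon Y\to BG$ classifies the principal bundle $P$, then by [14]
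$$\pi_1(\mathrm{Map}(Y,BG),f)\cong\pi_0\,\mathrm{Map}_G(P,G),\tag{1}$$
where $G$ acts on itself by conjugation. Thus the homotopies in Definition 1.2 are fibrewise over $X$. By (1), a law satisfied by some model is satisfied up to homotopy.

**Example 1.3.** If $X$ is a connected $H$-space, the groups in Definition 1.2 are abelian. So double loop spaces satisfy the commutative law up to homotopy.

**Example 1.4.** Let $G$ be a compact Lie group, and let $\mathcal G$ be the group of equivariant homotopy classes of $G$-maps $G\times G\to G$, for the conjugation actions. The source is a finite $G$-CW complex [15]. The filtration of $\mathcal G$ by skeleta is therefore finite, and its $k$-th layer is a subquotient of a finite product of groups $\pi_k(G^H)$. These groups are finite for $k=0$ and abelian for $k>0$. Hence $\mathcal G$ is virtually solvable, and some nontrivial word map $G\times G\to G$ is equivariantly null-homotopic. By (1), $G$ satisfies a law up to homotopy.

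Our main result is the following.

**Theorem 1.5.** *For every law $v$ there is a law $w$ such that every loop space satisfying $v$ up to homotopy has a model satisfying $w$.*

It gives an analogue of the Tits alternative that holds for all spaces.

**Corollary 1.6.** *For a connected space $X$ exactly one of the following holds:*

*i) some group $\pi_1(\mathrm{Map}(Y,X),f)$ contains a nonabelian free subgroup;*

*ii) $\Omega X$ has a model satisfying a law.*

**Corollary 1.7.** *There is one law $w$ such that every double loop space has a model satisfying $w$, naturally in double loop maps. Every compact Lie group has a model satisfying a law.*

For example $SU(2)$, which contains free subgroups, is weakly equivalent as a topological group to a group with a law. For many infinite loop spaces the law can be taken very close to commutativity.

**Theorem 1.8.** *There is a law $w$ with the following properties:*

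*i) a finite, solvable or linear group satisfies $w$ if and only if it is abelian;*

*ii) if the Hopf map is null as a self-map $\Sigma\mathbf E\to\mathbf E$ of a spectrum $\mathbf E$, then $\Omega^\infty\mathbf E$ has a model satisfying $w$.*

Part ii) applies to the infinite unitary group, and to all spectra on which $2$ is invertible. Solvable groups do not suffice for these results. For an odd prime $p$, the Adams self-map [1] acts trivially on the mod $p$ homotopy of a simplicial abelian group, and so nilpotently on that of a solvable one. On the mod $p$ homotopy of the infinite unitary group it acts by isomorphisms.

The closest earlier work on the group-theoretic side is that of Ol'shanskii [19], [20, Chapter 9]; see also [16]. He constructed nonabelian varieties whose finite groups are abelian and whose free groups have aspherical presentations. The shape of our laws, with short words separated by high powers of one word, is his. The iteration by coning off and rescaling is due to Delzant and Gromov [13] and Coulon [8, 9]. We need two further properties. The law must lie in a prescribed verbal subgroup, and the relators must correspond bijectively to conjugacy classes of non-commuting pairs. The second property is what turns asphericity into a rigidification theorem.

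## 2. Organization of Paper

In Section 3 we define aspherical laws and state a coherence theorem and an existence theorem for them. The coherence theorem is proved in Section 4. Section 5 recalls what we need from hyperbolic geometry. In Section 6 we introduce a class of group actions that is preserved by small cancellation quotients. In Section 7 we verify the small cancellation condition for our relators, and in Section 8 we deduce the existence theorem. Section 9 proves the results of the introduction.

## 3. Aspherical Laws

Let $F$ be the free group on $a,b$, with derived subgroups $F'$ and $F''$. A *pair* in a group $G$ is a homomorphism $F\to G$, which we write as $(a,b)$. Put $W=S^1\vee S^1$, and for $w\in F'$ put $W_w=W\cup_w e^2$. Let $F_w(m)$ be the free group of rank $m$ in the variety defined by $w$.

**Definition 3.1.** A word $w\in F'$ is *aspherical* if every group $\Gamma=F_w(m)$ has the following properties.

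i) A commuting pair in $\Gamma$ generates a trivial or infinite cyclic group. A non-commuting pair has trivial centralizer.

ii) There are complexes $Q_0\subseteq Q_1\subseteq\cdots$ and sets $\Pi_k$ of maps $W\to Q_k$ such that $Q_0$ is the wedge of $m$ circles,
$$Q_{k+1}=Q_k\cup_{\Pi_k\times W}(\Pi_k\times W_w),$$
and $\bigcup Q_k$ is a $K(\Gamma,1)$ in which the circles represent the generators. The set $\Pi=\coprod\Pi_k$ represents each conjugacy class of non-commuting pairs in $\Gamma$ exactly once.

The trivial word is not aspherical, since for $m=2$ its cells would be $2$-spheres.

In this section and in Sections 4 and 9, all constructions with spaces are homotopical. Let $\mathcal J$ be the poset of quotients of $F$ that are trivial or infinite cyclic. Put
$$M(X)=\mathrm{Map}(W,X),\qquad M_0(X)=\operatorname*{colim}_{J\in\mathcal J}\mathrm{Map}(BJ,X).$$
Since $w\in F'$, there are canonical compatible maps $W\to W_w\to BJ$. They induce
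$$M_0(X)\to\mathrm{Map}(W_w,X)\to M(X).$$

**Definition 3.2.** A *$w$-structure* on $X$ is a section of $\mathrm{Map}(W_w,X)\to M(X)$ under $M_0(X)$.

Thus a $w$-structure is a null-homotopy of $w(\alpha,\beta)$ for each pair of loops $\alpha,\beta$ with a common base point. It depends continuously on the pair, and it is the evident one when $\alpha$ and $\beta$ are given as powers of one loop. No further coherence is required.

Evaluation gives a map to $X$ from
$$A(X)=(M(X)\times W)\cup_{M_0(X)\times W}(M_0(X)\times W_w).$$
Let $\Phi X$ be the pushout of $X\leftarrow A(X)\to M(X)\times W_w$. By adjunction, a $w$-structure is a retraction $\sigma$ of $X\to\Phi X$.

Let $\mathbf A_w$ be the $\infty$-category of pointed connected spaces with such a retraction. Formally, it is the pullback of
$$\mathrm{Fun}(\Delta^2,\mathbf{Spaces})\to\mathrm{Fun}(\Lambda^2_0,\mathbf{Spaces})$$
along $X\mapsto(\Phi X\leftarrow X\xrightarrow{=}X)$. A morphism is a pointed map $f\colon X\to X'$ together with a homotopy $f\sigma\simeq\sigma'\Phi(f)$ under $X$.

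**Theorem 3.3.** *If $w$ is aspherical, then $G\mapsto BG$ lifts to an equivalence from the $\infty$-category of simplicial groups satisfying $w$ to $\mathbf A_w$.*

**Theorem 3.4.** *Let $\mathcal N\subseteq F'$ be a nontrivial fully invariant subgroup of $F$, and let $u\in F'$. Then the coset $u\mathcal N$ contains an aspherical word.*

## 4. Proof of Theorem 3.3

**Lemma 4.1.** *Let $w$ be aspherical and $\Gamma=F_w(m)$. Then $B\Gamma$ has an essentially unique $w$-structure, and this structure is functorial in $\Gamma$. For $X\in\mathbf A_w$, restriction to the generators is an equivalence*
$$\mathrm{Map}_{\mathbf A_w}(B\Gamma,X)\to(\Omega X)^m.$$

*Proof.* The space $M(B\Gamma)$ is the groupoid of pairs in $\Gamma$ under conjugation. In it, $\mathrm{Map}(BJ,B\Gamma)$ is the union of the components of the pairs that factor through $J$. The fibre of $M_0(B\Gamma)\to M(B\Gamma)$ over a pair is therefore the nerve of the poset of those $J$ through which the pair factors.

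This poset is all of $\mathcal J$ for the trivial pair, and $\mathcal J$ is contractible. By Definition 3.1 i) it is a point for every other commuting pair. It is empty for a non-commuting pair, and the component of such a pair is contractible. Hence $M(B\Gamma)\simeq M_0(B\Gamma)\sqcup\Pi$, and
$$\Phi B\Gamma\simeq B\Gamma\cup_{\Pi\times W}(\Pi\times W_w).$$

A map from $W$ to the classifying space of a group satisfying $w$ has a contractible space of extensions over $W_w$. So the space of $w$-structures on $B\Gamma$ is contractible, and each pointed map between two such spaces lifts essentially uniquely to $\mathbf A_w$. We may take $B\Gamma=\bigcup Q_k$, with the structure given by the characteristic maps $\bar\varphi\colon W_w\to Q_{k+1}$ for $\varphi\in\Pi_k$.

Let $s$ be the section defining the structure on $X$. A morphism $B\Gamma\to X$ consists of a pointed map $f$ and, for each $\varphi\in\Pi$, a path from $f\bar\varphi$ to $s(f\varphi)$ among the extensions of $f\varphi$. Let $\mathcal M_k$ be the space of such data on $Q_k$, with paths for $\varphi\in\Pi_0\sqcup\dots\sqcup\Pi_{k-1}$.

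A point of a fibre of $\mathcal M_{k+1}\to\mathcal M_k$ consists, for each $\varphi\in\Pi_k$, of an extension of $f\varphi$ and a path from it to $s(f\varphi)$. These fibres are contractible. Therefore
$$\mathrm{Map}_{\mathbf A_w}(B\Gamma,X)=\lim\mathcal M_k\simeq\mathcal M_0=(\Omega X)^m.\qquad\square$$

*Proof of Theorem 3.3.* Let $\mathbf T_w$ be the algebraic theory opposite to the category of the groups $F_w(m)$. Let $\mathbf H_w$ be the $\infty$-category of its homotopy algebras, that is, of product preserving functors $\mathbf T_w\to\mathbf{Spaces}$. It is freely generated under sifted colimits by the corepresented functors [18, 5.5.8.15]. By Badzioch's theorem ([2], [18, 5.5.9.3]) it is equivalent to the $\infty$-category of strict $\mathbf T_w$-algebras. These are the simplicial groups satisfying $w$.

By Lemma 4.1 the formula
$$\Psi(X)(\Gamma)=\mathrm{Map}_{\mathbf A_w}(B\Gamma,X)$$
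defines a functor $\Psi\colon\mathbf A_w\to\mathbf H_w$. The restriction of $\Psi(X)$ to absolutely free groups is naturally $\mathrm{Map}_*(B(-),X)$. So the underlying simplicial group of $\Psi(X)$ corresponds to $X$ under Kan's equivalence [17] between simplicial groups and pointed connected spaces. In particular $\Psi$ is conservative.

The space $\mathrm{Map}(\bigvee_jS^1,BG)$ is the homotopy orbit space of $G^j$ under conjugation. It commutes with sifted colimits in $G$, and hence so do $M$, $M_0$ and $\Phi$. Thus $\mathbf A_w$ has sifted colimits, computed on underlying spaces, and $\Psi$ preserves them.

Extending $\Gamma\mapsto B\Gamma$ by sifted colimits gives a left adjoint of $\Psi$. The unit of the adjunction is an equivalence on corepresented functors by Lemma 4.1, and therefore on all objects. Since $\Psi$ is conservative, it is an equivalence. $\square$

## 5. Hyperbolic Spaces and Cone-Offs

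In Sections 5–8 the letter $X$ denotes a length space, and all actions are isometric. We follow the conventions of [8, Section 2]. We write $Y^{+t}$ for the $t$-neighbourhood of $Y$. A subset $Y$ of a $\delta$-hyperbolic space is *strongly quasiconvex* if it is $2\delta$-quasiconvex and its path metric $d_Y$ exceeds $d$ by at most $8\delta$.

**Cone-offs.** The cone of radius $\varrho$ over $Y$ is $Y\times[0,\varrho]$ with $Y\times 0$ collapsed to an *apex*. Its metric is given by
$$\cosh d\big((y,t),(y',t')\big)=\cosh t\cosh t'-\sinh t\sinh t'\cos\min\{\pi,\ d_Y(y,y')/\sinh\varrho\}.$$
The *cone-off* $\dot X$ is obtained by attaching such cones to a family of subsets of $X$.

The point $(y,t)$ is at distance $t$ from its apex and $\varrho-t$ from $X$. We call $y$ its *foot*. A point of $X$ is its own foot. A path that leaves a cone passes through $X$. The inclusion $X\to\dot X$ is $1$-Lipschitz, and for $x,y\in X$ we have [8, Sections 4 and 5]
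$$d_{\dot X}(x,y)<2\varrho\quad\Longrightarrow\quad d_X(x,y)\le\pi\sinh\big(d_{\dot X}(x,y)/2\big).\tag{2}$$

**Theorem 5.1** (small cancellation theorem). *There are positive constants $\delta_0,\Delta_0\le1$ and $\delta,\rho_0\ge1$ with the following property. Let $X$ be $\delta'$-hyperbolic with $\delta'\le\delta_0$. Let $(Y_E)_{E\in\mathcal E}$ be strongly quasiconvex subsets whose $5\delta'$-neighbourhoods meet pairwise in sets of diameter at most $\Delta_0$. Let $\dot X$ be the cone-off of radius $\varrho\ge\rho_0$.*

*i) $\dot X$ is a $\delta$-hyperbolic length space.*

*Suppose also that $G$ acts on $X$, and that $\mathcal E$ is a conjugation invariant set of nontrivial subgroups with $gY_E=Y_{gEg^{-1}}$. Suppose that the nontrivial elements of these subgroups move every point of $X$ by at least $10\pi\sinh\varrho$. Let $K$ be the subgroup they generate.*

*ii) $\bar X=\dot X/K$ is a $\delta$-hyperbolic length space.*

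*iii) A nontrivial element of $K$ moves a point at distance $t$ from the set of apices by at least $\min\{2t,\varrho/5\}$.*

*iv) $K$ is the free product of a set of representatives of the $K$-conjugacy classes in $\mathcal E$.*

Parts i)–iii) go back to [13, 8]. For this form see [9, Theorems 4.9 and 5.1] and [11, Theorem A.3].

Part iv) comes from [12, Theorem 5.3]. It applies to an ultrapower of $\dot X$, which is geodesic. There $\mathcal E$ is a very rotating family, since its nontrivial elements rotate the cones by angles of at least $10\pi$. That theorem says that the group generated by such a family is a free product of some of its members, and that each of its elements lies in a member or is loxodromic. The second statement, applied to the $K$-conjugates of the free factors, shows that every class is represented. Distinct free factors are not conjugate.

**Standard facts.** From now on $\delta$ is the constant of Theorem 5.1, and spaces are $\delta$-hyperbolic before any rescaling. A *segment* $[x,y]$ is a path from $x$ to $y$ of length at most $d(x,y)+1$. We write $O(\delta)$ for a quantity bounded by an absolute multiple of $\delta$. For an isometry $g$ put
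$$|g|_x=d(x,gx),\qquad \|g\|=\lim_k|g^k|_x/k,$$
$$\mathrm{Fix}_t(g)=\{x:|g|_x\le t\},\qquad \mathrm{Min}(g)=\mathrm{Fix}_{\|g\|+100\delta}(g).$$
We use the following facts ([6], [8, Section 2], [9]).

**(H1)** For $q\in[x,y]$ we have $|g|_q\le\max\{|g|_x,|g|_y\}+O(\delta)$. The set $\mathrm{Min}(g)$ is nonempty and $O(\delta)$-quasiconvex, and
$$|g|_x=\|g\|+2d(x,\mathrm{Min}(g))+O(\delta).$$

**(H2)** If $\|g\|>0$, then $g$ has an *axis*. This is an $O(\delta)$-quasiconvex quasi-geodesic line, shared by the nonzero powers of $g$ and unique up to Hausdorff distance $O(\delta)$. If $\|g\|\ge1000\delta$, then $\mathrm{Min}(g)$ lies within $O(\delta)$ of the axis. An isometry $h$ commuting with $g$ moves the points of the axis by $\|h\|+O(\delta)$. The signed length $\pm\|h\|$ is a homogeneous quasimorphism of defect $O(\delta)$ on the centralizer of $g$.

**(H3)** Let $\rho/\delta$ be large. Let $(c_i)$ be a sequence with $d(c_i,c_{i+1})\ge2\rho$ and Gromov products $(c_{i-1}|c_{i+1})_{c_i}\le2$. Then $d(c_i,c_j)\ge\rho|i-j|$, and $(c_i|c_k)_{c_j}=O(\delta)$ for $i<j<k$. The union of the segments $[c_i,c_{i+1}]$ is $O(\delta)$-quasiconvex.

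**(H4)** Open neighbourhoods of an $O(\delta)$-quasiconvex set are strongly quasiconvex once their radius exceeds some $O(\delta)$. Projection to a strongly quasiconvex set $Y$ is $1$-Lipschitz up to an error $O(\delta)$. The projection of another such set $Y'$ has diameter at most $\operatorname{diam}(Y^{+5\delta}\cap Y'^{+5\delta})+O(\delta)$.

Fix $r\ge10^4\delta$ exceeding ten times each of the finitely many terms $O(\delta)$ below. None of these terms depends on $r$. Put
$$s=\pi\sinh r,\qquad \rho=\max\{\rho_0,100r\},\qquad C=2\rho+10s+r+1,\qquad \kappa=\min\{\delta_0/\delta,\ \Delta_0,\ 1/(2C)\}.$$
A constant is *universal* if it depends only on these choices.

## 6. Controlled Actions

A group *has cyclic centralizers* if the centralizer $Z(g)$ of every $g\ne1$ is infinite cyclic. Such a group is torsion-free, and commutation is transitive on its nontrivial elements. The groups $Z(g)$ are its maximal cyclic subgroups, and they are malnormal.

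**Definition 6.1.** An action of $G$ on $X$ is *controlled* if $G$ has cyclic centralizers and the following hold.

**(C1)** $\operatorname{diam}(\mathrm{Fix}_r(g)\cap\mathrm{Fix}_r(h))\le C$ whenever $g$ and $h$ do not commute.

**(C2)** $\mathrm{Fix}_r(g^{40})\subseteq\mathrm{Fix}_C(g)$ for all $g$.

The action has *gap* $\varepsilon$ if every $\|g\|$ is $0$ or at least $\varepsilon$.

For a pair $(a,b)$ we always write
$$z=a^{40}b^{40}.$$
If $a$ and $b$ do not commute, then $z\neq1$, and neither $a$ nor $b$ lies in $Z(z)$. A non-commuting pair is *elliptic* if $\|z\|=0$.

The first part of the next lemma is a standard commutator argument; compare [10, Section 2].

**Lemma 6.2.** *In a controlled action:*

*i) $\operatorname{diam}(\mathrm{Fix}_t(g)\cap\mathrm{Fix}_t(h))\le10t+2C$ for non-commuting $g,h$ and all $t\geq 0$;*

*ii) $|g|_x\le|g^{40}|_x+2C$ for all $g$ and $x$.*

*Proof.* i) Suppose $g$ and $h$ move two points $x,y$ by at most $t$, with $d(x,y)>10t+2C$. At distance more than $t+O(\delta)$ from the ends of $[x,y]$, they act on this segment as translations by at most $t$, up to an error $O(\delta)$. Put $k=[g,h]$. Then $k$, $gkg^{-1}$ and $hkh^{-1}$ move the points of a subsegment of diameter greater than $C$ by $O(\delta)$. By (C1) they commute. If $k\ne1$, malnormality gives $g,h\in Z(k)$. So $g$ and $h$ commute in either case.

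ii) If $\|g^{40}\|<1000\delta$, then $\mathrm{Min}(g^{40})\subseteq\mathrm{Fix}_C(g)$ by (C2). Otherwise $g$ moves the points of $\mathrm{Min}(g^{40})$ by $\|g\|+O(\delta)$, by (H2). In both cases apply (H1) to $g^{40}$. $\square$

**Lemma 6.3.** *There is a universal $L$ such that, in a controlled action, every non-commuting pair has a point $x$ with*
$$|a|_x,\ |b|_x\le L(\|z\|+1).$$

*Proof.* Otherwise there are controlled actions on spaces $X_i$ and non-commuting pairs $(a_i,b_i)$ with
$$L_i:=\inf_x\max\{|a_i|_x,|b_i|_x\}\ge i(\|z_i\|+1).$$
Divide the metric of $X_i$ by $L_i$, and take an ultralimit based at points that nearly attain the infimum. We get an $\mathbb R$-tree with isometries $a,b$ that have no common fixed point. By (H1), the sets $\mathrm{Min}(z_i)$ stay at bounded rescaled distance from the base points. So $z$ fixes a point $c$ of the tree.

Put $c'=b^{40}c=a^{-40}c$. Let $\alpha,\beta$ be the translation lengths of $a,b$. If $\alpha=\beta=0$, the midpoint of $[c,c']$ is fixed by $a^{40}$ and $b^{40}$. By Lemma 6.2 ii) it is then fixed by $a$ and $b$, which is impossible. Interchanging $a^{-1}$ and $b$ if necessary, we may assume $\alpha\ge\beta$ and $\alpha>0$.

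Identify $[c,c']$ with an interval centred at $0$. Then $[-20\alpha,20\alpha]$ lies on the axis of $a$, and $b$ moves the points of $[-20\beta,20\beta]$ by $\beta$. Moreover $b^{40}$ maps $[-20\alpha,-20\beta]$ onto $[20\beta,20\alpha]$. So the last interval lies on the axes of both $a$ and $b^{40}ab^{-40}$.

The elements $a_i$ and $b_i^{40}a_ib_i^{-40}$ do not commute, by malnormality. In the limit, Lemma 6.2 i) gives $40\beta\le10\alpha$ and $20(\alpha-\beta)\le10\alpha$. These inequalities force $\alpha=0$, a contradiction. $\square$

A *family of overlap* $\Delta\ge1$ consists of a conjugation invariant set $\mathcal E$ of maximal cyclic subgroups and strongly quasiconvex sets $Y_E$ such that
$$gY_E=Y_{gEg^{-1}},\qquad \operatorname{diam}(Y_E^{+5\delta}\cap Y_{E'}^{+5\delta})\le\Delta\quad\text{for }E\ne E'.$$
Given such a family, put $\lambda=\kappa/\Delta$. Let $\dot X$ be the cone-off of the rescaled space $\lambda X$, of radius $\varrho\ge\rho$. It is $\delta$-hyperbolic by Theorem 5.1. The stabilizer of the apex over $Y_E$ is $E$.

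**Lemma 6.4.** *Suppose the action on $X$ is controlled.*

*i) If $g\notin\bigcup\mathcal E$ moves a point of $\dot X$ by at most $r$, then $\lambda\|g\|_X\le s$.*

*ii) The action on $\dot X$ satisfies (C1), and it satisfies (C2) for $g\notin\bigcup\mathcal E$. If $\varrho=\rho$, it is controlled.*

*Proof.* Let $x\in\dot X$ have foot $x_0$. An element that moves the cone containing $x$ to another cone moves $x$ by at least $2d(x,x_0)$. With (2) this gives the following.

$(\ast)$ Suppose $|g|_x\le r$, and $x$ is not in a cone whose apex is fixed by $g$. Then $d(x,x_0)\le r/2$, and every $h$ with $|h|_x\le r$ moves $x_0$ by at most $s$ in $\lambda X$.

This proves i). Two non-commuting elements do not fix the same apex, so $(\ast)$ applies at every point of $\mathrm{Fix}_r(g)\cap\mathrm{Fix}_r(h)$. By Lemma 6.2 i), this set has diameter at most $10s+2\lambda C+r\le C$.

Now let $|g^{40}|_x\le r$. If $(\ast)$ applies to $g^{40}$, then Lemma 6.2 ii) gives $|g|_x\le s+1+r$. Otherwise $g\in\bigcup\mathcal E$ fixes the apex of a cone containing $x$, and $|g|_x\le2\varrho$. $\square$

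For quotients we use the larger universal radius $\rho'=100(\rho+80L)$. The lifting argument in the next proof follows [9, 10].

**Lemma 6.5.** *Let $G$ be the fundamental group of an aspherical $2$-complex $Q$, with a controlled action of gap $\eta$ on $X$. Let $\mathcal E$ be a family of overlap $\Delta$ whose generators $R$ satisfy $\lambda\|R\|\ge10\pi\sinh\rho'$. Form $\bar G=G/K$ and $\bar X=\dot X/K$ with $\varrho=\rho'$.*

*i) Attaching to $Q$ one $2$-cell for each conjugacy class in $\mathcal E$, along a generator, gives a $K(\bar G,1)$.*

*ii) The action of $\bar G$ on $\bar X$ is controlled, with gap $1/k$, where $k=\lfloor s/(\lambda\eta)\rfloor+1$.*

*iii) The projection $G\to\bar G$ induces a bijection from the conjugacy classes of elliptic pairs for $X$ to those for $\bar X$.*

*Proof.* i) The universal cover of the new complex is obtained by attaching $2$-cells to the cover $Q_K$ of $Q$ with group $K$. Each $E\in\mathcal E$ is its own normalizer and lies in $K$. So there is one cell for each $K$-conjugacy class in $\mathcal E$. By Theorem 5.1 iv), $Q_K$ is homotopy equivalent to a graph, and the attaching maps form a basis of $H_1(Q_K)$. The universal cover is therefore acyclic, hence contractible. In particular $\bar G$ is torsion-free.

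*Lifting.* Put $t=\rho'/100$. Call a tuple *short* at a point if its entries move that point by at most $t$. We consider only tuples whose first entry is nontrivial in $\bar G$.

Suppose a tuple in $\bar G$ moves $\bar x$ by at most $2t$, and let $x$ lift $\bar x$. Its entries have lifts moving $x$ by less than $3t$. The first lift fixes no apex, so $x$ is within $2t$ of $X$. By Theorem 5.1 iii), nontrivial elements of $K$ move $x$ by at least $20t$. Hence each entry has exactly one lift that moves $x$ by at most $9t$, and this lift has the same displacement as the entry.

Now let the tuple be short at both $\bar x$ and $\bar y$. By (H1) it moves the points of $[\bar x,\bar y]$ by at most $2t$. Lift a chain of points of this segment, starting at $x$, so that consecutive lifts are less than $1$ apart. By uniqueness, the lifted tuples at consecutive points agree. This proves the first statement below.

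**(L1)** The lift that is short at $x$ is also short, with the same displacements, at some lift of $\bar y$.

**(L2)** Let tuples $g,g'$ in $G$ be short at $x,x'$, and let $\bar h\bar g\bar h^{-1}=\bar g'$. Then $hgh^{-1}=g'$ for some lift $h$ of $\bar h$.

For (L2), note that $\bar g'$ is short at $\bar h\bar x$. By (L1), $g'$ is short at $hx$ for some lift $h$ of $\bar h$. So is $hgh^{-1}$, and uniqueness applies.

By (L2), if $g\notin K$ is short somewhere, then $Z(g)\to Z(\bar g)$ is onto. As $\bar G$ is torsion-free, we get:

**(L3)** If $g\notin K$ is short somewhere, then $Z(g)\to Z(\bar g)$ is an isomorphism.

ii) Condition (C1) follows from (L1) and Lemma 6.4. For (C2), let $\bar g\neq1$ and suppose $\bar g^{40}$ moves $\bar x$ by at most $r$. By (L3), its short lift at $x$ is $g^{40}$ for a lift $g$ of $\bar g$. Lemma 6.4 gives $|g|_x\le C$.

Next let $\bar g\ne1$ and $\|\bar g\|<1/k$. Then $\bar g^k$ moves some point by at most $r$. By (L3), its short lift is $g^k$ for a lift $g$ of $\bar g$. Lemma 6.4 i) gives $\|g\|_X\le s/(\lambda k)<\eta$. So $\|g\|_X=0$, and hence $\|\bar g\|=0$. This proves the gap. The element $g$ is short somewhere, so with (L2) we also get:

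**(L4)** If $g\notin K$ is short somewhere and $\|\bar g\|=0$, then $\|g\|_X=0$.

It remains to show that $Z(\bar g)$ is cyclic when $\bar g$ is nowhere short. In that case $\bar g$ has an axis. Suppose first that $\|h\|>r/2$ for all nontrivial $h\in Z(\bar g)$. By (H2), commutators in $Z(\bar g)$ are trivial, and the signed length embeds $Z(\bar g)$ discretely in $\mathbb R$.

Otherwise choose a nontrivial $h\in Z(\bar g)$ with $\|h\|\le r/2$. By (L3), $Z(h)$ is infinite cyclic, and it contains $\bar g$. For $f\in Z(\bar g)$, both $h$ and $fhf^{-1}$ move all points of the axis by at most $r$. By (C1), $fhf^{-1}\in Z(h)$. Some nontrivial power of $h$ is a power of $\bar g$ and so commutes with $f$. Thus $fhf^{-1}=h$, and $Z(\bar g)\subseteq Z(h)$.

iii) By Lemma 6.3, an elliptic pair in $G$ moves a point of $X$ by at most $L$. Its commutator is therefore not in $K$, by Theorem 5.1 iii). So its image is an elliptic pair, and (L2) gives injectivity on conjugacy classes.

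Conversely, by ii) and Lemma 6.3, an elliptic pair in $\bar G$ moves some point by at most $L$. Its short lift $(a,b)$ does not commute, and $z$ is short because $80L\le t$. By (L4) the lift is elliptic. $\square$

## 7. The Relators

In this section $G$ has a controlled action on $X$ with gap $\varepsilon\le1$.

**Coning off the short axes.** Let $\mathcal E$ be the set of maximal cyclic subgroups $E=\langle e\rangle$ with $0<\|e\|\le1$. For $1\neq g\in E$, the axis of $e$ lies within $O(\delta)$ of $\mathrm{Min}(g)$. So the union of these sets $\mathrm{Min}(g)$ is $O(\delta)$-quasiconvex. Let $Y_E$ be an $O(\delta)$-neighbourhood of this union that is strongly quasiconvex and contains the axis.

Every $x\in Y_E^{+5\delta}$ is moved by $O(\delta)$ by a nontrivial element of $E$ that also moves the axis by $O(\delta)$. Indeed, if $x$ is near $\mathrm{Min}(g)$, take $g$ when $\|g\|<1000\delta$, and take $e$ otherwise.

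Given $x,y\in Y_E^{+5\delta}$, consider a triangle with vertices $x$, $y$ and a point of the axis. By thinness and (H1), $[x,y]$ is a union of two subsegments, each contained in $\mathrm{Fix}_r(g)$ for some nontrivial $g\in E$. If $x,y$ also lie in $Y_{E'}^{+5\delta}$ with $E'\ne E$, then $[x,y]$ is a union of three subsegments to which (C1) applies. So $\mathcal E$ is a family of overlap $3C$.

Let $X^\flat$ be its cone-off of radius $\rho$, formed with the universal factor $\lambda_1=\kappa/(3C)$. A non-commuting pair is *new* if $z\in\bigcup\mathcal E$. Its *apex* is the unique apex $c$ fixed by $z$.

**Lemma 7.1.** *The action on $X^\flat$ is controlled and has a universal gap $\eta$. Its elliptic pairs are the elliptic pairs for $X$ together with the new pairs. There is a universal $D_0$ such that $|a|_c,|b|_c\le D_0$ for every new pair with apex $c$.*

*Proof.* The action is controlled by Lemma 6.4. Let $g\notin\bigcup\mathcal E$ have $\|g\|_X>0$, so that $\|g\|_X>1$. Put $k=\lfloor s/\lambda_1\rfloor+1$. By Lemma 6.4 i), $g^k$ moves every point of $X^\flat$ by more than $r$. Hence $\|g\|_{X^\flat}\ge1/k$. All other elements have stable length $0$ on $X^\flat$. This proves the first two statements.

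Apply Lemma 6.3 to a new pair, in $X^\flat$. We get $x$ with $|a|_x,|b|_x\le L$, and so $|z|_x\le80L$. By (H1), $x$ is at universally bounded distance from $\mathrm{Fix}_r(z)$. By $(\ast)$, a point of $\mathrm{Fix}_r(z)$ lies in the cone with apex $c$, or within $r/2$ of a point moved by at most $s$ in $\lambda_1X$. By (H1) in $X$, the latter point is at universally bounded distance from $\mathrm{Min}(z)$, which lies in the base of that cone. So $d(x,c)$ is universally bounded. $\square$

**Angles.** Write $Y_c$ for the base of the cone with apex $c$. For apices $c',c''\ne c$, let $\angle_c(c',c'')$ be the diameter, in the unscaled space $X$, of the projection of $Y_{c'}\cup Y_{c''}$ to $Y_c$. Here a projection of $x$ is any point of $Y_c$ within $d(x,Y_c)+1$ of $x$. Angles are $G$-invariant and satisfy the triangle inequality. By (H4), $\angle_c(c',c')$ is universally bounded.

**Lemma 7.2.** *There is a universal $A$ with the following property. If $c'$ and $c''$ are joined in $X^\flat$ by a path of length $l$ that avoids the closed ball $B(c,1)$, then $\angle_c(c',c'')\le A(l+1)$.*

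*Proof.* Cut the path into steps of length at most $1$, and project the feet of the endpoints to $Y_c$. For an apex, take any point of its base as foot. It suffices to bound the change in one step.

If one endpoint is within $1$ of $X$, the feet are at most $4$ apart in $X^\flat$, and (2) and (H4) apply. Otherwise both endpoints lie in one cone, and they are at most $1$ apart in its metric. If its apex is not $c$, the projection of its whole base is bounded. If its apex is $c$, both endpoints are more than $1$ from $c$. The cone formula then shows that their feet are less than $\pi\sinh\rho/\lambda_1$ apart in $X$. $\square$

**The words.** A cyclically reduced word $U\in F$ of length $N$ is *$P$-rigid* if the $2N$ subwords of length $P$ of the cyclic words $U$ and $U^{-1}$ are all distinct. Fix such a word with $N\ge20P$, and fix $u\in F'$. For a positive integer $n$ define
$$t_j=z^{jn}\,a\,z^{(4+j)n}\,a\,z^{7n}\,a\,z^{8n}\,b\,z^{9n}\,a\,z^{jn}\quad(j=1,2),\qquad w=u\cdot U(t_1,t_2).\tag{3}$$
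Put $D=(|u|+1)D_0$, where $|u|$ is the word length.

**Proposition 7.3.** *Let $n$ be sufficiently large in terms of $u$ and $\varepsilon$. Then the subgroups $\langle w(p)\rangle$, for new pairs $p$, form a family of overlap $100PD$ in $X^\flat$, and $\|w(p)\|_{X^\flat}\ge5N\rho$. The conjugacy classes of these subgroups correspond bijectively to the conjugacy classes of new pairs.*

*Proof.* We write $O_*$ for bounds that depend only on $u$ and $\varepsilon$.

*Step 1: the line of a pair.* Let $p=(a,b)$ be a new pair with apex $c$. Put $E=Z(z)$, $R=w(p)$ and $\tau=\|z\|_X\ge\varepsilon$. Evaluate the periodic word $\cdots www\cdots$ at $p$, and collect adjacent powers of $z$. This gives
$$\cdots T_i\,z^{\mu_in}\,T_{i+1}\,z^{\mu_{i+1}n}\cdots.$$
Each $T_i$ is $a^{\pm1}$ or $b^{\pm1}$, except for one *special* term in each period. If $u(p)\notin E$, the special term is $u(p)$. If $u(p)\in E$, then $u(p)$ commutes with $z$, and we absorb it into the next letter.

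In all cases $T_i\notin E$. Since $U$ is cyclically reduced, $1\le|\mu_i|\le9$. The exponents at the junctions between the blocks $t_j^{\pm1}$ are exactly those with $|\mu_i|\le4$.

Let $g_i$ be the value of the prefix of $www\cdots$ ending with $T_i$. Extend this to all $i\in\mathbb Z$ so that a shift by one period is left multiplication by $R$. Put $c_i=g_ic$. Then
$$c_{i-1}=g_iT_i^{-1}c,\qquad c_{i+1}=g_iz^{\mu_in}T_{i+1}c,\qquad 2\rho\le d(c_i,c_{i+1})\le D.$$

By Lemma 6.3, some point of $X$ is moved $O_*(\tau)$ by $a$ and $b$. Apply (H1) and (H2) to $z^m$ with $m=\lceil1000\delta/\varepsilon\rceil$. They show that this point is within $O_*(\tau)$ of the axis of $z$. So there is a point $x\in Y_c$ on that axis with $|T_i|_x=O_*(\tau)$ for all $i$.

The point $T_i^{-1}x$ projects to $Y_c$ within $O_*(\tau)$ of $x$. The point $z^{\mu_in}T_{i+1}x$ projects within $O_*(\tau)$ of $z^{\mu_in}x$. Hence
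$$\theta_i:=\angle_{c_i}(c_{i-1},c_{i+1})=\big(|\mu_i|n+O_*(1)\big)\tau.\tag{4}$$
The sets $Y_{c_i}$ and $Y_{c_{i+1}}$ are at distance $O_*(\tau)$. So by (H4)
$$\angle_{c^*}(c_i,c_{i+1})=O_*(\tau)\quad\text{for every apex }c^*\ne c_i,c_{i+1}.\tag{5}$$

For large $n$, (4) and Lemma 7.2 force every segment $[c_{i-1},c_{i+1}]$ to meet $B(c_i,1)$. So (H3) applies to the sequence $(c_i)$. A period has at least $5N$ terms, which gives $\|R\|_{X^\flat}\ge5N\rho$.

Let $\ell_p$ be the union of all segments between consecutive points $c_i$. We call the $c_i$ its *vertices*. Let $Y_p$ be an $O(\delta)$-neighbourhood of $\ell_p$ that is strongly quasiconvex and contains $\mathrm{Min}(R)$. We have $gY_p=Y_{gpg^{-1}}$ and $RY_p=Y_p$.

In Steps 2–4, let $p'$ be a new pair with
$$\operatorname{diam}(Y_p^{+5\delta}\cap Y_{p'}^{+5\delta})>100PD.$$
We mark its data with primes. We will show that $p'$ is conjugate to $p$ by a power of $R$. By (H3), each of the two lines has $90P$ consecutive vertices within $r$ of the other line.

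*Step 2: the lines share vertices.* Let $c_{i-1},c_i,c_{i+1}$ be within $r$ of $\ell_{p'}$. Choose a point $q$ on one of the segments of $\ell_{p'}$, within $r+1$ of $c_{i-1}$. This point is far from $c_i$, so the segment cannot meet $B(c_i,1)$ on both sides of $q$. Thus $c_{i-1}$ is joined to a vertex $c'_j$ by a path of length at most $D+r+3$ that avoids $B(c_i,1)$. In the same way $c_{i+1}$ is joined to a vertex $c'_k$. By (H3), $|j-k|=O_*(1)$.

Apply the triangle inequality for $\angle_{c_i}$ along the sequence
$$c_{i-1},\ c'_j,\ \dots,\ c'_k,\ c_{i+1},$$
omitting $c_i$ if it occurs. Lemma 7.2 and the estimates (4) and (5) for $p'$ give
$$\theta_i\le\big(9n+O_*(1)\big)\tau'.$$
If $c_i$ is not a vertex of $\ell_{p'}$, they give the stronger bound $\theta_i=O_*(\tau')$.

For large $n$, the first bound and (4) imply $\tau\le10\tau'$. By symmetry $\tau'\le10\tau$. The stronger bound then contradicts (4). We conclude that a vertex of either line is a vertex of the other, provided that it and its two neighbours are within $r$ of the other line.

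If $c_i=c'_j$ and $c_{i+1}=c'_k$, then $|j-k|=1$. Otherwise an intermediate vertex of $\ell_{p'}$ lies, with its neighbours, within $O(\delta)$ of $[c_i,c_{i+1}]$. It is then a third vertex of $\ell_p$ close to this segment, contrary to (H3).

So the lines have a common run of $80P$ consecutive vertices, possibly traversed in opposite directions. Since $N\ge20P$, the run meets at most one special term of each line. Pass to a run of $20P$ interior vertices, none of them adjacent to a special term of either line.

*Step 3: the positions agree.* Along this run the two lines have the same angles. On each line the largest $|\mu_i|$ in the run is $9$. So (4) gives $\tau'/\tau=1+O_*(1/n)$. For large $n$ it follows that the integers $|\mu_i|$ agree at corresponding vertices.

Between two junctions these integers read $(4+j,7,8,9)$ for $t_j$, and the reverse for $t_j^{-1}$. So they determine the letters of $U$. The run contains at least $P$ complete blocks. Since $U$ is $P$-rigid, the two lines traverse it in the same direction and at the same position of $U$.

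Conjugate $p$ by a power of $R$ and $p'$ by a power of $R'$, which does not change the lines, and renumber. We then have a block $t_j^{\pm1}$ of $w$ with letters $T_1,\dots,T_5$ such that $c_i=c'_i$ for $0\le i\le5$. For $1\le i\le5$, the elements $g_i$ and $g'_i$ are the values of one word at $p$ and at $p'$.

*Step 4: the pairs agree.* Put $h_i=g_i^{-1}g'_i$ and $k_i=T_ih_i(T'_i)^{-1}$. The element $h_i$ sends the apices $(c',(T'_i)^{-1}c')$ to $(c,T_i^{-1}c)$. Two distinct apices have trivial common stabilizer. So $h_i$ and $k_i$ depend only on the letter $T_i$, and we write them as $h(T_i)$ and $k(T_i)$.

The element $y=h_iz'h_i^{-1}$ lies in $E$. It does not depend on $i$, because $E$ is abelian. From $g_{i+1}T_{i+1}^{-1}=g_iz^{\mu_in}$ we obtain
$$k(T_{i+1})=z^{-\mu_in}\,h(T_i)\,(z')^{\mu_in}=(z^{-1}y)^{\mu_in}\,h(T_i).$$

In $t_j$, the letters $(a,a)$ occur consecutively twice, with different exponents between them. Hence $y=z$. The consecutive letters $(a,a)$, $(a,b)$ and $(b,a)$ now show that $h(a)$, $k(a)$, $h(b)$ and $k(b)$ are all equal to one element $h$. The same argument applies to $t_j^{-1}$, with inverse letters.

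By the definition of $k_i$, this says that $p'=h^{-1}ph$. Then $g'_i=h^{-1}g_ih$, and $h=g_i^{-1}g'_i$ gives $h=1$. So $p=p'$. Undoing the conjugations of Step 3, the original pair $p'$ is conjugate to $p$ by a power of $R$.

*Step 5: conclusion.* If $\langle w(p)\rangle=\langle w(p')\rangle$, then $Y_p\cap Y_{p'}$ contains the unbounded set $\mathrm{Min}(R)$. So $p'$ is conjugate to $p$ by a power of $R$, and $Y_{p'}=Y_p$.

Apply this to $p'=gpg^{-1}$ with $g\in Z(R)$. Since $p$ has trivial centralizer, we get $g\in\langle R\rangle$. So $\langle R\rangle$ is maximal cyclic. It determines the set $Y_p$ and the conjugacy class of $p$. Steps 2–4 give the bound on the overlap. $\square$

## 8. Proof of Theorem 3.4

We first recall the classical source of rigid words.

**Lemma 8.1.** *A nontrivial normal subgroup of $F$ contains $P$-rigid words of length $N$ with $N/P$ arbitrarily large.*

*Proof.* Choose non-commuting elements $f,g$ of the subgroup. For large $m$, let $U$ be the cyclic reduction of
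$$fg^{m+1}fg^{m+2}\cdots fg^{2m}.$$
In the Cayley tree, distinct translates of the axis of $g$ have bounded overlap. In each period, the axis of $U$ follows translates of the axis of $g$ along stretches of length $j\|g\|+\mathrm{const}$, for $m<j\le2m$. It has bounded overlap with all other translates.

For a suitable $P=O(m)$, every subsegment of length $P$ contains a complete stretch in its interior. The length of that stretch determines $j$. No nontrivial element of $F$ preserves a finite segment, so $U$ is $P$-rigid. Its length grows like $m^2$. $\square$

*Proof of Theorem 3.4.* The constants $\rho$, $\rho'$, $\kappa$ and $\eta$ are universal, and $D$ depends only on $u$. By Lemma 8.1, choose a $P$-rigid word $U\in\mathcal N$ with $N\ge20P$ and
$$5N\rho\lambda_2\ge10\pi\sinh\rho',\qquad\text{where }\lambda_2=\frac{\kappa}{100PD}.$$
Next put
$$\varepsilon=\big(\lfloor s/(\lambda_2\eta)\rfloor+1\big)^{-1}.$$
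Finally choose $n$ as in Proposition 7.3, and define $w$ by (3). Since $\mathcal N$ is fully invariant, $w\in u\mathcal N$.

Fix a rank $m$. We may assume $m\ge2$, as the other cases of Definition 3.1 are immediate. We construct aspherical $2$-complexes $Q_k$ of the form required there, together with controlled actions of $G_k=\pi_1Q_k$ on spaces $X_k$, all with gap $\varepsilon$. We require that $\Pi_0\sqcup\dots\sqcup\Pi_{k-1}$ represent each conjugacy class of elliptic pairs in $G_k$ exactly once.

Start with the free group $G_0$ acting on its Cayley tree $X_0$. If two elements move both ends of a segment longer than $10r$ by at most $r$, their commutator fixes its midpoint and is trivial. Also $|g|_x\le|g^{40}|_x$. So this action is controlled. It has gap $1$ and no elliptic pairs.

Given $Q_k$ and $X_k$, form $X_k^\flat$. Let $\Pi_k$ consist of one cellular map $W\to Q_k$ for each conjugacy class of new pairs. By Lemma 7.1 and Proposition 7.3, we can apply Lemma 6.5 to $X_k^\flat$ and the family of subgroups $\langle w(p)\rangle$. It shows that $Q_{k+1}$ is aspherical, and it gives a controlled action of $G_{k+1}$, with gap $\varepsilon$, on a space $X_{k+1}$. By Lemmas 7.1 and 6.5 iii), the classes of elliptic pairs in $G_{k+1}$ correspond bijectively to the classes of elliptic or new pairs in $G_k$. This completes the induction.

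Put $\Gamma=\operatorname{colim}G_k$. The union of the $Q_k$ is a $K(\Gamma,1)$. The equivariant maps $X_k\to X_{k+1}$ are $\tfrac12$-Lipschitz, and the gap is always $\varepsilon$. So every element of $G_0$ eventually has stable length $0$.

Hence every non-commuting pair in $\Gamma$ comes from an elliptic pair in some $G_k$. Elliptic pairs remain non-commuting at all later stages, and non-conjugate ones remain non-conjugate. So $\Pi$ represents each class of non-commuting pairs in $\Gamma$ exactly once.

It follows that $w$ vanishes on the non-commuting pairs of $\Gamma$. It vanishes on commuting pairs because $w\in F'$. All the relators of $\Gamma$ are values of $w$, so $\Gamma=F_w(m)$. Finally, any finite set of relations that holds in $\Gamma$ holds in some $G_k$, and $G_k$ has cyclic centralizers. This gives Definition 3.1 i). $\square$

## 9. Proof of Theorem 1.5 and Theorem 1.8

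We return to homotopy theory. For a law $v$, let $v(F)$ be the subgroup of $F$ generated by the values of $v$. Put
$$V=v(F)\cap F',\qquad \mathcal N_v=[V,V].$$
Both subgroups are fully invariant. The group $v(F)$ is nontrivial, since $F$ contains free groups of every finite rank. Nontrivial normal subgroups of $F$ are nonabelian, so $V$ and $\mathcal N_v$ are nontrivial.

**Lemma 9.1.** *If $\Omega X$ satisfies $v$ up to homotopy and $w\in\mathcal N_v$, then $X$ has a $w$-structure.*

*Proof.* Put $\mathcal X=\mathrm{Map}(M(X),X)$ and $\mathcal Y=\mathrm{Map}(M_0(X),X)$. Evaluation gives maps $W\to\mathcal X$ and $W_w\to\mathcal Y$. By adjunction, a $w$-structure is a map $W_w\to\mathcal X$ under $W$ and over $\mathcal Y$.

Let $\mathbb T=B(F/F')$ be the torus. The maps $W_w\to BJ$ factor compatibly through $\mathbb T$, and hence so does $W_w\to\mathcal Y$. Put $\mathcal P=\mathcal X\times_{\mathcal Y}\mathbb T$. We must extend the map $W\to\mathcal P$ to $W_w$, over $\mathbb T$. The space of extensions of $W\to\mathbb T$ to $W_w$ is contractible. So it is enough to show that $w$ maps to $1$ in $\pi_1\mathcal P$.

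There is an exact sequence
$$\pi_2\mathcal Y\to\pi_1\mathcal P\to\pi_1\mathcal X\times\pi_1\mathbb T.$$
The group $\pi_1\mathcal X$ satisfies $v$, so $V$ maps trivially to the last term. The image of $V$ in $\pi_1\mathcal P$ is therefore abelian, and $[V,V]$ maps to $1$. $\square$

*Proof of Theorem 1.5.* By Theorem 3.4, choose an aspherical word $w\in\mathcal N_v$. If $\Omega X$ satisfies $v$ up to homotopy, Lemma 9.1 lifts $X$ to $\mathbf A_w$. By Theorem 3.3, $X\simeq BG$ for a simplicial group $G$ satisfying $w$. $\square$

*Proof of Corollary 1.6.* By (1), the two cases exclude each other. Suppose i) fails. Then the homomorphism $F\to\pi_1\mathrm{Map}(M(X),X)$ given by evaluation kills some $v\ne1$.

Any pair of elements of $\pi_1(\mathrm{Map}(Y,X),f)$ is represented by a map $W\to\mathrm{Map}(Y,X)$. So it is pulled back from the evaluation pair along the adjoint map $Y\to M(X)$. Hence $\Omega X$ satisfies $v$ up to homotopy, and Theorem 1.5 applies. $\square$

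*Proof of Corollary 1.7.* The models exist by Theorem 1.5 and Examples 1.3 and 1.4.

For naturality, let $X$ be the diagram that assigns to a pointed space the base component of its loop space. Repeat the proof of Lemma 9.1 with spaces of natural transformations in place of $\mathcal X$ and $\mathcal Y$, in a larger universe if necessary. The diagram $X$ is a group object, so all fundamental groups of $\mathcal X$ are abelian. Thus for an aspherical $w\in F''$ the whole diagram lifts to $\mathbf A_w$, and Theorem 3.3 applies. $\square$

*Proof of Theorem 1.8.* By Theorem 3.4, choose an aspherical word $w\in[a,b]F''$.

i) Abelian groups satisfy $w$, and a metabelian group satisfying $w$ is abelian. Hence so is a solvable one. Minimal nonabelian finite groups are solvable, by the Miller–Moreno theorem, so finite groups satisfying $w$ are abelian. Finitely generated linear groups are residually finite, by Mal'cev's theorem, and this gives the linear case.

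ii) Let $X$ be the base component of $\Omega^\infty\Sigma\mathbf E$. By Theorem 3.3 it suffices to find a $w$-structure on $X$. For pointed connected $Y$ there is a natural splitting $\mathrm{Map}(Y,X)\simeq X\times\mathrm{Map}_*(Y,X)$. So we may work with pointed mapping spaces, and $M_0(X)$ is replaced by $\bigvee_J\Omega X$, where $J$ runs over the infinite cyclic quotients of $F$.

Since $w\in F'$, the top cell of $W_w$ splits off stably. This gives an equivalence
$$\mathrm{Map}_*(W_w,X)\simeq\mathrm{Map}_*(W,X)\times\Omega^2X$$
over $\mathrm{Map}_*(W,X)$. On each wedge summand $\Omega X$, the component in $\Omega^2X$ is induced by a stable map $S^2\to S^1$. That map is a multiple of the Hopf map, so the component is null as a pointed map. Together with these null-homotopies, the zero section is a $w$-structure. $\square$

In summary, a law that holds up to homotopy on a loop space usually cannot be made strict, but one of its nontrivial consequences always can. For an aspherical law the only datum needed is one null-homotopy, normalized on cyclic pairs. The only obstruction to finding a model in a proper variety of groups is a free subgroup in the fundamental group of a mapping space.
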